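\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \E {\mathbb E}
\def \cU {\mathcal U}
\def \cV {\mathcal V}
\def \cW {\mathcal W}
\def \cM {\mathcal M}
\def \cF {\mathcal F}
\def \cC {\mathcal C}

\numberwithin{equation}{section}

\begin{document}

\title[The local variational principle for sofic entropy]{A short proof of the local variational principle\\ for sofic entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guohua Zhang proved a variational principle for the sofic entropy of a finite open cover, and identified the entropies in it with the classical ones when the acting group is infinite and amenable. We give short proofs of both results. The variational principle comes from one finite subcover and one inequality for Lipschitz functions. The identification comes from a random ordering and the greedy covering algorithm, with no Rokhlin lemma, ergodic theorem or ergodic decomposition. An example with three points shows that the identification fails for finite groups.
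\end{abstract}

\maketitle

\section{Introduction}

The variational principle expresses the topological entropy of a dynamical system as the supremum of the entropies of its invariant measures. Its local form asserts the same for one finite open cover at a time, with the supremum attained. The local form is due to Romagnoli \cite{R} and Glasner and Weiss \cite{GW} for $\Z$-actions, and to Huang, Ye and Zhang \cite{HYZ} for amenable group actions.

Entropy for measure-preserving actions of sofic groups goes back to Bowen \cite{B10}. Kerr and Li defined its topological version and proved the global variational principle \cite{KL11}. For amenable groups both invariants agree with the classical ones \cite{B12, KL13}. Zhang \cite{Z} then localized this theory. His main theorem states that
$$h (G, \cU)= \max_{\mu\in \cM (X, G)} h_\mu (G, \cU)$$
for every finite open cover $\cU$. He also showed that, for an infinite amenable group, the entropies on both sides are the classical local entropies. Our purpose is to prove these results more simply.

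The proof of the variational principle in \cite{Z} follows \cite{KL11}, and the same scheme is used for local pressure in \cite{ZC}. One exhausts $G$ and a dense subset of $C (X)$ by finite sets, selects a measure at each stage by the pigeonhole principle, passes to a limit measure, and transfers the estimates to the limit. Here there is no approximating sequence: if no measure had full entropy, a single finite subcover of $\cM (X)$ would give a contradiction. Invariance then takes one inequality. The subcover device is the standard way to obtain large deviation upper bounds on compact sets \cite[Theorem 4.1.11]{DZ}. The closest arguments we know in sofic entropy theory are the short proof for global pressure by Barbieri and Meyerovitch \cite{BM}, which first recasts the definitions on $X^G$, and Bowen's proofs in \cite[Proposition 8.12]{B18} and \cite[Section 7]{B23}. Like ours, they rest on the compactness of a space of measures.

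The larger saving is in the comparison with classical entropy, which fills more than half of \cite{Z}. The argument there uses two sofic Rokhlin lemmas and a count of almost invariant sets from \cite{KL13}, the mean ergodic theorem, the ergodic decomposition of local entropy, and a Katok-type covering estimate from \cite{HYZ}. We replace these by two elementary constructions.

The first tiles a sofic approximation in one step, by giving each point to the earliest F\o lner translate containing it in a random order. This rule is familiar from min-wise hashing \cite{Br} and random clustering \cite{CKR}; see also the invariant percolations of \cite[Section 5]{BLPS}. The second is the greedy covering algorithm, with the weights used in its analysis by Lov\'asz \cite{L} and Chv\'atal \cite{C}. For entropy, the greedy algorithm was studied in \cite{HK, CFJ}, and related estimates for products appear in \cite{PR}. From \cite{KL13, Z} we keep the idea of building models by writing pieces of orbits on tiles, and our use of concavity is modelled on Misiurewicz \cite{M}. Beyond textbook facts we quote only the existence of the limits by which the classical entropies are defined.

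Section 2 contains the definitions, and section 3 two lemmas on finite covers. In section 4 we prove the local variational principle, using the definitions alone. In section 5 we treat infinite amenable groups, and then answer negatively the question about finite groups left open in \cite{Z}.

\section{Preliminaries}

We follow the notation of \cite{Z}. Write $[d]= \{1, \cdots, d\}$, and let $\cF_S$ be the family of non-empty finite subsets of a set $S$.

Let $Z$ be a compact metric space. We write $\cM (Z)$ for the compact space of its Borel probability measures with the weak star topology, and $\cC_Z$ (respectively $\cC_Z^o$) for the family of its finite Borel (respectively open) covers. Recall that Lipschitz functions are dense in $C (Z)$. The relation $\cV\succeq \cW$ means that every member of $\cV$ lies in a member of $\cW$, and the join $\cV\vee \cW$ consists of the sets $V\cap W$ with $V\in \cV$, $W\in \cW$. For $\cW\in \cC_Z$ and $Y\subseteq Z$, let $N (\cW, Y)$ be the least number of members of $\cW$ needed to cover $Y$. For $\nu\in \cM (Z)$ put
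$$H_\nu (\cW)= \inf_{\alpha\succeq \cW} \sum_{A\in \alpha} - \nu (A) \log \nu (A),$$
where $\alpha$ runs over finite Borel partitions. From the corresponding facts for partitions, $H_\nu$ is monotone for $\succeq$ and subadditive for $\vee$, and
\begin{equation} \label{trivial}
- \log \max_{W\in \cW} \nu (W)\le H_\nu (\cW)\le \log N (\cW, Z).
\end{equation}

Let $G$ be a countable sofic group with unit $e$, acting by homeomorphisms on a non-empty compact metric space $(X, \rho)$, and let $\cM (X, G)$ be the set of invariant measures in $\cM (X)$. Fix a \emph{sofic approximation sequence} $\sigma_i: G\rightarrow Sym (d_i)$, $i\in \N$. Thus $d_i\rightarrow \infty$, and for all $s, t\in G$ the proportion of $a\in [d_i]$ with $\sigma_{i, s} \sigma_{i, t} (a)= \sigma_{i, s t} (a)$ tends to $1$, as does the proportion with $\sigma_{i, s} (a)\neq \sigma_{i, t} (a)$ if $s\neq t$.

For $x\in X^d$ let $P_x= \frac{1}{d} \sum_a \delta_{x_a}$ be its empirical measure. Given $\sigma: G\rightarrow Sym (d)$, $F\in \cF_G$, $\delta> 0$, $\mu\in \cM (X)$ and $L\in \cF_{C (X)}$, put
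\begin{align*}
X^d_{F, \delta, \sigma}&= \Big\{x\in X^d: \frac{1}{d} \sum_{a= 1}^d \rho^2 (s x_a, x_{\sigma_s (a)})< \delta^2\ \text{for all}\ s\in F\Big\}, \\
X^d_{F, \delta, \sigma, \mu, L}&= \big\{x\in X^d_{F, \delta, \sigma}: |P_x (f)- \mu (f)|< \delta\ \text{for all}\ f\in L\big\}.
\end{align*}
The Cauchy--Schwarz inequality gives
\begin{equation} \label{CS}
\frac{1}{d} \sum_{a= 1}^d \rho (s x_a, x_{\sigma_s (a)})< \delta\qquad (x\in X^d_{F, \delta, \sigma},\ s\in F).
\end{equation}
For $\cU\in \cC_X^o$ let $\cU^d$ be the cover of $X^d$ by products of members of $\cU$. With $\log 0= - \infty$, put
\begin{align*}
h_{F, \delta} (G, \cU)&= \limsup_{i\rightarrow \infty} \frac{1}{d_i} \log N \big(\cU^{d_i}, X^{d_i}_{F, \delta, \sigma_i}\big), \\
h_{F, \delta, \mu, L} (G, \cU)&= \limsup_{i\rightarrow \infty} \frac{1}{d_i} \log N \big(\cU^{d_i}, X^{d_i}_{F, \delta, \sigma_i, \mu, L}\big).
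\end{align*}
The \emph{topological} and \emph{$\mu$-measure-theoretic sofic entropies} of $\cU$ are
$$h (G, \cU)= \inf_{F, \delta} h_{F, \delta} (G, \cU)\quad \text{and}\quad h_\mu (G, \cU)= \inf_{F, \delta, L} h_{F, \delta, \mu, L} (G, \cU).$$
For a Borel cover $\cV\in \cC_X$ one defines $h_\mu (G, \cV)= \sup \{h_\mu (G, \cU): \cU\in \cC_X^o,\ \cV\succeq \cU\}$.

\section{Basic properties of finite covers}

The two lemmas of this section involve no dynamics and are needed only in section 5. The first collects known properties (compare \cite[Section 3]{HYZ}).

\begin{lem} \label{concave}
Let $\cW\in \cC_Z^o$. Then $\nu\mapsto H_\nu (\cW)$ is concave and upper semicontinuous on $\cM (Z)$. If $\pi: Z'\rightarrow Z$ is a continuous map of compact metric spaces and $\nu\in \cM (Z')$, then $H_{\pi \nu} (\cW)= H_\nu (\pi^{- 1} \cW)$.
\end{lem}
\begin{proof}
List $\cW$ as $W_1, \cdots, W_r$, allowing repetitions. Merging atoms does not increase entropy, so in the definition of $H_\nu (\cW)$ we need only consider partitions $(A_1, \cdots, A_r)$ with $A_j\subseteq W_j$. By Gibbs' inequality such a partition has entropy $\inf_q \sum_j - \nu (A_j) \log q_j$, where $q$ runs over strictly positive probability vectors. Exchanging the two infima,
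$$H_\nu (\cW)= \inf_q \nu (I_q),\quad \text{where}\ I_q (z)= \min \{- \log q_j: z\in W_j\}.$$
This formula gives the assertion about $\pi$. As the $W_j$ are open, each bounded function $I_q$ is upper semicontinuous. So $H_\nu (\cW)$ is an infimum of affine upper semicontinuous functions of $\nu$.
\end{proof}

The second lemma is the greedy argument of \cite{L, C}, in the form that we need.

\begin{lem} \label{greedy}
Let $\cW$ be a join of $n$ Borel covers of $Z$, each with at most $m$ members.
\begin{enumerate}
\item For every $\nu\in \cM (Z)$ there is a bounded Borel function $g\ge 1$ such that
$$\nu (\log g)\ge H_\nu (\cW)- 1\quad \text{and}\quad \int_W g\, d \nu\le 1+ m n\ \ \text{for all}\ W\in \cW.$$
\item Every non-empty $Y\subseteq Z$ carries a finitely supported probability measure $\lambda$ such that $\lambda (W)\le (1+ m n)/ N (\cW, Y)$ for all $W\in \cW$.
\end{enumerate}
\end{lem}
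\begin{proof}
The members of the $n$ covers cut $Z$ into at most $2^{m n}\le M:= \exp (m n)$ cells, and every member of $\cW$ is a union of cells.

(1) List $\cW$ as $W_1, W_2, \cdots$, each time choosing $W_j$ to maximize the measure $p_j$ of $A_j= W_j\setminus (W_1\cup \cdots\cup W_{j- 1})$. Put $g= \min \{1/ p_j, M\}$ on $A_j$, where $1/ 0= \infty$. Let $W\in \cW$ and $u\ge 1$. If $A_j$ is the first part on which $g> u$, then by the choice of $W_j$,
$$\nu (W\cap \{g> u\})\le \nu \big(W\setminus (W_1\cup \cdots\cup W_{j- 1})\big)\le p_j< 1/ u.$$
If there is no such part, the left side is zero. Hence $\int_W g\, d \nu\le 1+ \int_1^M \frac{d u}{u}= 1+ m n$. The $A_j$ form a partition finer than $\cW$, and at most $M$ of them are non-empty. Since $\log u\le u$,
$$H_\nu (\cW)- \nu (\log g)\le \sum_{j:\, 0< p_j< 1/ M} p_j \log \frac{1}{M p_j}\le M\cdot \frac{1}{M}= 1.$$

(2) Form $S\subseteq Y$ by taking one point from each cell that meets $Y$, and run the construction above with $\nu$ uniform on $S$. Every non-zero $p_j$ is now at least $1/ M$, so $\nu (g)$ is the number of $j$ with $p_j> 0$. The corresponding sets $W_j$ cover $S$, and therefore cover $Y$. Thus $\nu (g)\ge N (\cW, Y)$, and we take $d \lambda= g\, d \nu/ \nu (g)$.
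\end{proof}

\section{The local variational principle}

The following is the main theorem of \cite{Z} (Theorem 4.1 there).

\begin{thm} \label{main}
Let $\cU\in \cC_X^o$. Then, with the convention $\max \emptyset= - \infty$,
$$h (G, \cU)= \max_{\mu\in \cM (X, G)} h_\mu (G, \cU).$$
\end{thm}
\begin{proof}
Write $h= h (G, \cU)$. By definition $h_\mu (G, \cU)\le h$ for all $\mu\in \cM (X)$, so we may assume $h> - \infty$.

Suppose that the inequality is strict for every $\mu\in \cM (X)$, and choose $F_\mu, \delta_\mu, L_\mu$ with $h_{F_\mu, \delta_\mu, \mu, L_\mu} (G, \cU)< h$. The open sets $\{\nu: |\nu (f)- \mu (f)|< \delta_\mu\ \text{for all}\ f\in L_\mu\}$ cover $\cM (X)$. Take a finite subcover, indexed by $D$, and put $F= \bigcup_{\mu\in D} F_\mu$ and $\delta= \min_{\mu\in D} \delta_\mu$. Every empirical measure lies in a member of the subcover, so
$$X^{d_i}_{F, \delta, \sigma_i}\subseteq \bigcup_{\mu\in D} X^{d_i}_{F_\mu, \delta_\mu, \sigma_i, \mu, L_\mu}\quad \text{for all}\ i.$$
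Covering numbers are subadditive and $d_i\rightarrow \infty$, whence
$$h\le h_{F, \delta} (G, \cU)\le \max_{\mu\in D} h_{F_\mu, \delta_\mu, \mu, L_\mu} (G, \cU)< h,$$
a contradiction. So $h_\mu (G, \cU)= h$ for some $\mu\in \cM (X)$.

Let $s\in G$, $\delta> 0$, and let $f$ be $1$-Lipschitz. Since $h_\mu (G, \cU)> - \infty$, some set $X^d_{\{s\}, \delta, \sigma, \mu, \{f, f\circ s\}}$ contains a point $x$. As $\sigma_s$ is a permutation, \eqref{CS} gives
$$|\mu (f\circ s)- \mu (f)|\le 2 \delta+ \Big|\frac{1}{d} \sum_{a= 1}^d \big(f (s x_a)- f (x_{\sigma_s (a)})\big)\Big|\le 3 \delta.$$
Hence $\mu (f\circ s)= \mu (f)$ for all Lipschitz $f$, and $\mu$ is invariant.
\end{proof}

\section{Comparison with the classical entropies of amenable group actions}

For finite sets $K, E\subseteq G$ put $\partial_K E= \sum_{s\in K} |E\setminus s^{- 1} E|$. In this section $G$ is amenable, that is, $\inf_{F\in \cF_G} \partial_K F/ |F|= 0$ for every $K\in \cF_G$.

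Let $\phi$ be a real function on $\cF_G$, extended by $\phi (\emptyset)= 0$. We say that $\phi$ has \emph{mean value} $h$ if $\phi (E)/ |E|$ is bounded and, for every $\epsilon> 0$, there are $K\in \cF_G$ and $\theta> 0$ such that $|\phi (E)/ |E|- h|\le \epsilon$ whenever $\partial_K E\le \theta |E|$. Any other $E$ satisfies $|E|< \partial_K E/ \theta$. So for every $\epsilon> 0$ there are $K\in \cF_G$ and $B> 0$ such that
\begin{equation} \label{mean}
\big|\phi (E)- h |E|\big|\le \epsilon |E|+ B\, \partial_K E\quad \text{for all finite}\ E\subseteq G.
\end{equation}
This inequality persists when $K$ is enlarged.

For $\cV\in \cC_X$ write $\cV_E= \bigvee_{t\in E} t^{- 1} \cV$, with $\cV_\emptyset= \{X\}$. For $\cU\in \cC_X^o$ and $\mu\in \cM (X, G)$, the classical entropies $h^a (G, \cU)$ and $h^a_\mu (G, \cV)$ are by definition the mean values of $\log N (\cU_E, X)$ and $H_\mu (\cV_E)$. They exist by the Ornstein--Weiss lemma \cite[Theorem 6.1]{LW}: a non-negative, monotone, subadditive, right invariant function on $\cF_G$ has a mean value.

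We shall prove the following two results, \cite[Theorems 6.1 and 6.2]{Z}. The first is stated there without the assumption that $G$ is infinite, but the example at the end of this section shows that it is needed.

\begin{thm} \label{top}
If $G$ is infinite and $\cU\in \cC_X^o$, then $h (G, \cU)= h^a (G, \cU)$.
\end{thm}

\begin{thm} \label{meas}
If $G$ is infinite, $\cV\in \cC_X$ and $\mu\in \cM (X, G)$, then $h_\mu (G, \cV)= h^a_\mu (G, \cV)$.
\end{thm}

We begin with the tiling. Fix $F\in \cF_G$. Give $F^{- 1} F$ a uniformly random linear order, and define the \emph{random tile}
$$T= \{t\in F: e\ \text{is the least element of}\ F^{- 1} t\}.$$
Let $\sigma= \sigma_i$, $d= d_i$ and $\widetilde{F}= F\cup F^{- 1} F\cup F F^{- 1}$. Let $C$ be the set of $c\in [d]$ such that $s\mapsto \sigma_s (c)$ is injective on $\widetilde{F}$ and $\sigma_s \sigma_t (c)= \sigma_{s t} (c)$ for all $s, t\in \widetilde{F}$. Then $\sigma_e$ fixes $C$ pointwise, and $|C|= d- o (d)$ as $i\rightarrow \infty$. Give $[d]$ a uniformly random linear order. For $c\in C$, its pullback under $s\mapsto \sigma_s (c)$ is a uniformly random order on $F^{- 1} F$, and so defines a set $T_c\subseteq F$ distributed as $T$.

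\begin{lem} \label{tiling}
With this notation:
\begin{enumerate}
\item $\E |T|= 1$, and $\E\, \partial_K T\le 2\, \partial_K F/ |F|$ for every $K\in \cF_G$.
\item The points $\sigma_t (c)$, for $c\in C$ and $t\in T_c$, are all distinct. The set $R$ of remaining points of $[d]$ satisfies $\E |R|= o (d)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each $t\in F$ belongs to $T$ with probability $1/ |F|$. For $t\in F\cap s^{- 1} F$, both $t$ and $s t$ belong to $T$ exactly when $e$ is least in $F^{- 1} t\cup F^{- 1} s t$, a set with $|F\cup s^{- 1} F|$ elements. Thus $\E |T|= 1$ and
$$\E |T\setminus s^{- 1} T|= 1- \frac{|F\cap s^{- 1} F|}{|F\cup s^{- 1} F|}\le \frac{2 |F\setminus s^{- 1} F|}{|F|}.$$

(2) Suppose $\sigma_t (c)= \sigma_u (c')$ with $t\in T_c$ and $u\in T_{c'}$. Since $\sigma_u \sigma_{u^{- 1} t} (c)= \sigma_t (c)$, we have $c'= \sigma_{u^{- 1} t} (c)$. As $t\in T_c$, the point $c'$ does not precede $c$ in the random order. By symmetry $c= c'$, and then $t= u$. Finally, $\E |R|= d- |C|\, \E |T|= o (d)$.
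\end{proof}

The upper bound is obtained by averaging over the tilings.

\begin{lem} \label{upper}
Let $\cU\in \cC_X^o$ and $\mu\in \cM (X, G)$. Then $h_\mu (G, \cU)\le h^a_\mu (G, \cU)$.
\end{lem}
\begin{proof}
Let $m= |\cU|$ and $\epsilon> 0$. By \eqref{mean}, Lemma \ref{tiling} (1) and amenability, there is $F\in \cF_G$ whose random tile satisfies $\E H_\mu (\cU_T)< h^a_\mu (G, \cU)+ \epsilon$.

Give $X^F$ the sum metric, and define $\pi: X\rightarrow X^F$ by $\pi (y)= (t y)_{t\in F}$. For $E\subseteq F$ let $\cU^E$ be the open cover of $X^F$ by the sets $\{z: z_t\in U_t\ \text{for all}\ t\in E\}$ with $U_t\in \cU$, so that $\pi^{- 1} \cU^E= \cU_E$. By Lemma \ref{concave}, the function
$$\Phi (\xi)= \E H_\xi (\cU^T),\qquad \xi\in \cM (X^F),$$
is non-negative, concave and upper semicontinuous, and $\Phi (\pi \mu)= \E H_\mu (\cU_T)$. So there are $\delta> 0$ and a non-empty finite set $\Lambda$ of $1$-Lipschitz functions on $X^F$ such that
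\begin{equation} \label{near}
\max_{f\in \Lambda} |\xi (f)- \mu (f\circ \pi)|\le (|F|+ 1) \delta\quad \Longrightarrow\quad \Phi (\xi)< h^a_\mu (G, \cU)+ \epsilon.
\end{equation}

Put $L= \{f\circ \pi: f\in \Lambda\}$. Let $\sigma= \sigma_i$ and $d= d_i$ be such that $Y= X^d_{F, \delta, \sigma, \mu, L}$ is non-empty, and let $\lambda$ be the measure on $Y$ given by Lemma \ref{greedy} (2) for the cover $\cU^d$. Define $\pi_a: X^d\rightarrow X^F$ by $\pi_a (x)= (x_{\sigma_t (a)})_{t\in F}$. For $x\in Y$ and $f\in \Lambda$, \eqref{CS} gives
$$\Big|\frac{1}{d} \sum_{a= 1}^d f (\pi_a x)- \mu (f\circ \pi)\Big|\le |F| \delta+ |P_x (f\circ \pi)- \mu (f\circ \pi)|\le (|F|+ 1) \delta.$$
Integrating against $\lambda$, we see that \eqref{near} applies to $\xi= \frac{1}{d} \sum_{a= 1}^d \pi_a \lambda$.

For every order on $[d]$, the cover $\cU^d$ is the join of the covers $\pi_c^{- 1} \cU^{T_c}$, $c\in C$, and of $|R|$ covers with $m$ members each. By \eqref{trivial} and Lemma \ref{concave},
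$$\log \frac{N (\cU^d, Y)}{1+ m d}\le H_\lambda (\cU^d)\le \sum_{c\in C} H_{\pi_c \lambda} (\cU^{T_c})+ |R| \log m.$$
Taking expectations over the order and using concavity, we get
$$\log N (\cU^d, Y)\le \sum_{a= 1}^d \Phi (\pi_a \lambda)+ o (d)\le d\, \Phi (\xi)+ o (d).$$
Hence $h_{F, \delta, \mu, L} (G, \cU)\le h^a_\mu (G, \cU)+ \epsilon$.
\end{proof}

For the lower bounds we fix one tiling and fill its tiles independently.

\begin{lem} \label{lower}
Assume that $G$ is infinite, and let $\cU\in \cC_X^o$. Then
\begin{enumerate}
\item $h_\mu (G, \cU)\ge h^a_\mu (G, \cU)$ for every $\mu\in \cM (X, G)$; and
\item $h (G, \cU)\ge h^a (G, \cU)$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove both statements at once, writing $h$ for the right-hand side and $m= |\cU|$. For every $E\in \cF_G$, Lemma \ref{greedy} applied to $\cU_E$ provides $\nu_E\in \cM (X)$, a bounded Borel function $\psi_E$ and a number $\phi (E)$ with
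\begin{equation} \label{weights}
\nu_E (\psi_E)\ge \phi (E)\quad \text{and}\quad \int_W \exp (\psi_E)\, d \nu_E\le 1\ \ \text{for all}\ W\in \cU_E.
\end{equation}
Namely, in case (1) we take
$$\nu_E= \mu,\quad \psi_E= \log \frac{g}{1+ m |E|},\quad \phi (E)= H_\mu (\cU_E)- 1- \log (1+ m |E|),$$
and in case (2), applying that lemma to the whole space $X$, we take
$$\nu_E= \lambda,\quad \psi_E\equiv \phi (E)= \log N (\cU_E, X)- \log (1+ m |E|).$$
If $\partial_K E\le |E|$ then $|K|\le |K E|\le 2 |E|$. As $G$ is infinite, sufficiently invariant sets are therefore as large as we please. So $\phi$ has mean value $h$ in both cases.

Let $\epsilon, \delta> 0$, $K\in \cF_G$ and $L\in \cF_{C (X)}$. For $\sigma= \sigma_i$ and $d= d_i$, put $Y= X^d_{K, \delta, \sigma, \mu, L}$ in case (1) and $Y= X^d_{K, \delta, \sigma}$ in case (2). It suffices to show that
\begin{equation} \label{goal}
N (\cU^d, Y)\ge \tfrac{1}{2} \exp ((h- 3 \epsilon) d)\quad \text{for all large}\ i.
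\end{equation}
Enlarging $K$ only shrinks $Y$, so we may assume that \eqref{mean} holds with some $B$. Choose $\eta> 0$ with $(h+ B) \eta\le \epsilon$ and $\eta\, \mathrm{diam} (X)^2< \delta^2$, and then $F\in \cF_G$ with $2\, \partial_K F< \eta |F|$. By Lemma \ref{tiling}, for all large $i$ there is an order on $[d]$ for which
\begin{equation} \label{good}
|R|+ \sum_{c\in C} \partial_K T_c\le \eta d.
\end{equation}
Fix this order, and discard from $C$ those $c$ for which $T_c$ is empty.

Choose independent random points $y_c$ of law $\nu_{T_c}$ for $c\in C$, and $x_a$ of law $\nu_{\{e\}}$ for $a\in R$. Complete the latter to a random point $x\in X^d$ by setting
$$x_{\sigma_t (c)}= t y_c\qquad (c\in C,\ t\in T_c),$$
and put $J= \sum_{c\in C} \psi_{T_c} (y_c)$. From now on $\E$ refers to these random choices. By \eqref{weights}, \eqref{mean} and \eqref{good},
$$\E J\ge \sum_{c\in C} \phi (T_c)\ge h (d- |R|)- \epsilon d- B \eta d\ge (h- 2 \epsilon) d.$$

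Let $s\in K$. If $a= \sigma_t (c)$ with $t, s t\in T_c$, then $s\in F F^{- 1}$, so $\sigma_s (a)= \sigma_{s t} (c)$ and $x_{\sigma_s (a)}= s x_a$. By \eqref{good} this accounts for all but $\eta d$ indices $a$. Hence $x\in X^d_{K, \delta, \sigma}$ always.

Each of the variables $J$ and $\sum_a f (x_a)$, $f\in L$, is a sum of at most $d$ independent terms, one for each tile or point of $R$. These terms are bounded independently of $i$, because every $T_c$ is a subset of $F$. So the variances are $O (d)$. Moreover, in case (1) every $x_a$ has law $\mu$, by invariance. By Chebyshev's inequality, in both cases the event
$$\Omega= \{x\in Y\ \text{and}\ J\ge (h- 3 \epsilon) d\}$$
has probability at least $\frac{1}{2}$ for all large $i$.

If $x$ lies in $W= U_1\times \cdots\times U_d\in \cU^d$, then each $y_c$ lies in $\bigcap_{t\in T_c} t^{- 1} U_{\sigma_t (c)}\in \cU_{T_c}$. Independence and \eqref{weights} give $\E [\exp (J) 1_W (x)]\le 1$. Summing over a smallest subfamily of $\cU^d$ covering $Y$, we obtain
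$$N (\cU^d, Y)\ge \E [\exp (J) 1_\Omega]\ge \tfrac{1}{2} \exp ((h- 3 \epsilon) d),$$
which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
By Lemma \ref{lower} (2), Theorem \ref{main}, Lemma \ref{upper} and \eqref{trivial}, in this order, there is $\mu\in \cM (X, G)$ such that
\[h^a (G, \cU)\le h (G, \cU)= h_\mu (G, \cU)\le h^a_\mu (G, \cU)\le h^a (G, \cU). \qedhere\]
\end{proof}

This chain also reproves, for infinite amenable groups, the local variational principle $h^a (G, \cU)= \max_\mu h^a_\mu (G, \cU)$ of \cite{R, HYZ}.

\begin{proof}[Proof of Theorem \ref{meas}]
Lemmas \ref{upper} and \ref{lower} (1) give the result for open covers. For a Borel cover $\cV= \{V_1, \cdots, V_m\}$, monotonicity then gives $h_\mu (G, \cV)\le h^a_\mu (G, \cV)$.

Conversely, take open sets $U_j\supseteq V_j$, and put $\cU= \{U_1, \cdots, U_m\}$ and $D= \bigcup_j (U_j\setminus V_j)$. Split $D$ into Borel sets $D_j\subseteq V_j$, and let $\beta$ be the partition $\{X\setminus D, D_1, \cdots, D_m\}$. Then $\cU\vee \beta\succeq \cV\succeq \cU$. Hence $H_\mu (\cV_E)\le H_\mu (\cU_E)+ |E| H_\mu (\beta)$ for all $E\in \cF_G$, and
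$$h^a_\mu (G, \cV)- H_\mu (\beta)\le h^a_\mu (G, \cU)= h_\mu (G, \cU)\le h_\mu (G, \cV).$$
By outer regularity we can make $\mu (D)$, and with it $H_\mu (\beta)$, arbitrarily small.
\end{proof}

Finally, we show that both theorems fail for every finite group $G$. Let $G$ act trivially on $X= \{1, 2, 3\}$ with the discrete metric, let $\mu$ be uniform, and let $\cU$ consist of the three sets $U_j= X\setminus \{j\}$. The covers $\cU_G$ and $\cU$ refine each other, so
$$|G|\, h^a (G, \cU)= \log 2\quad \text{and}\quad |G|\, h^a_\mu (G, \cU)= \log 3- \tfrac{2}{3} \log 2.$$
Let $\sigma_i$ be a free action of $G$ with $2 i$ orbits, so that $d_i= 2 i |G|$. The three sets $U_j\times U_j$ cover $X^2$. Pairing the orbits, we can therefore cover the points of $X^{d_i}$ that are constant on orbits by $3^i$ members of $\cU^{d_i}$. Every point of $X^{d_i}_{G, \delta, \sigma_i}$ differs from such a point in at most $|G| \delta^2 d_i$ coordinates, so
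$$N \big(\cU^{d_i}, X^{d_i}_{G, \delta, \sigma_i}\big)\le 3^i \sum_{k\le |G| \delta^2 d_i} \binom{d_i}{k} 3^k.$$
Letting $i\rightarrow \infty$ and then $\delta\rightarrow 0$, and using $2^4< 3^3< 2^5$, we find
$$h_\mu (G, \cU)\le h (G, \cU)\le \frac{\log 3}{2 |G|}< h^a_\mu (G, \cU)< h^a (G, \cU).$$
Here $N (\cU^2, X^2)< N (\cU, X)^2$, so covering numbers are not multiplicative under products. Multiplicativity is used in the proofs of \cite[Lemmas 6.7 and 6.10]{Z}. For infinite groups the weights \eqref{weights}, which do multiply, repair that step.

\end{document}
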